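\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathcal{R}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\aeq}{=^{*}}

\begin{document}
\title[Hilbert's hotel and wreath products]{Hilbert's hotel and the measure equivalence of wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tucker-Drob and Wr\'obel proved that $B\wr\Gamma$ and $C\wr\Gamma$ are orbit equivalent whenever $\Gamma$ admits an essential measurable splitting and $B$, $C$ are nontrivial countable groups with $B\times\Z$ measure equivalent to $C\times\Z$. We give a short, elementary proof. A splitting yields, for each base point, a bijection between its orbit and infinitely many copies of that orbit, and moving the base point alters this bijection in only finitely many places. Rearranging the lamps along it absorbs a factor $\Z$. The same device reproves their theorem on wreath product actions with amenable lamps, and extends it to all nontrivial free products.
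\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \textbf{measure equivalence} between two countable groups is a pair of commuting measure preserving actions of the groups on a nonzero standard $\sigma$-finite measure space, each with a fundamental domain of finite measure. The stronger relation of \textbf{orbit equivalence} asks for free ergodic probability measure preserving (p.m.p.) actions of the two groups that have the same orbits. By the theorems of Dye \cite{Dye} and Ornstein--Weiss \cite{OW}, neither relation can tell two infinite amenable groups apart. For nonamenable groups, many of the best known results go the other way and recover algebraic information from orbits \cite{MS,Popa}. Tucker-Drob and Wr\'obel \cite{TDW} discovered that wreath products form a large exception. This article gives an elementary proof of their theorem.

\subsection{Anti-rigidity for wreath products}
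Write $B\wr\Gamma=(\bigoplus_\Gamma B)\rtimes\Gamma$ for the restricted \textbf{wreath product}. Essential measurable splittings are recalled in \S\ref{sec:splittings}. Every group that is measure equivalent to a nontrivial free product has one \cite{AG}. The following is \cite[Theorem 1.3]{TDW}.

\begin{thm}[see Theorems \ref{thm:absorb} and \ref{thm:main}]\label{thm:A}
Suppose that the countable group $\Gamma$ admits an essential measurable splitting, and that $B$ and $C$ are nontrivial countable groups with $B\times\Z$ measure equivalent to $C\times\Z$. Then $B\wr\Gamma$ is orbit equivalent to $C\wr\Gamma$. This applies in particular when $B$ is measure equivalent to $C$, and when $C=B\times\Z$.
\end{thm}

The original proof has three stages. It extracts an aperiodic amenable free factor from the splitting, using Alvarez's theorem on restrictions of free products \cite{Al} and a treeable free factor. It treats that factor with the Connes--Feldman--Weiss theorem \cite{CFW} and the classification of cocycles by Golodets--Sinel'shchikov \cite{GS}, in a form derived from Feldman--Sutherland--Zimmer \cite{FSZ}. It then lifts the result through wreath products of groupoids.

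The proof below uses none of these tools. If $\R$ is the orbit equivalence relation that splits, we construct bijections
\[
\beta_x\colon [x]_\R\times\N\to[x]_\R
\]
such that $\beta_x$ and $\beta_{x'}$ differ in finitely many places whenever $x\mathrel{\R}x'$. Composition with $\beta_x$ turns a configuration with one digit at each site into a configuration with a sequence of digits at each site, and this is the orbit equivalence between $B\wr\Gamma$ and $(B\times\Z)\wr\Gamma$. Two observations produce $\beta_x$. First, listing a hyperfinite class along its finite subclasses gives an enumeration that is eventually independent of the starting point (Lemma \ref{lem:list}). This replaces the classification of cocycles. Second, no free factor is needed: the product of one fixed point free transformation from each side of the splitting moves along lines in the Bass--Serre tree, and that is enough (Lemma \ref{lem:line}). Dye's theorem enters only in the final passage from $B$ to $C$.

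Several ideas are borrowed. From \cite{TDW} we keep the reduction to absorbing $\Z$, the splitting of a finite factor off the lamp, and the use of almost invariant transversals to work one piece at a time. The piece-by-piece method goes back to Bowen \cite{Bowen}. Wreath products of equivalence relations come from Delabie--Koivisto--Le Ma\^itre--Tessera \cite{DKLT}. Genevois and Tessera \cite{GT} redistribute lamps along a bijection between a nonamenable group and finitely many copies of it in order to build quasi-isometries; this is the closest precedent we know for the use of $\beta_x$. Obtaining almost invariant sets by orienting a tree toward a base point is classical \cite{DD}, as is the hyperfiniteness of one-ended trees \cite{Adams}.

\subsection{Anti-rigidity for wreath product actions}
When $\Gamma$ has an infinite amenable free factor and the lamps are amenable, \cite[Theorem 1.1]{TDW} says more: the wreath product actions themselves are orbit equivalent. Our method gives this too, under a weaker hypothesis.

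\begin{thm}[see \S\ref{sec:cofinite}]\label{thm:B}
Let $\Gamma$ be a countable group that is either infinite and amenable, or a free product of two nontrivial groups. Given free ergodic p.m.p.\ actions of nontrivial countable amenable groups $A_0$ and $A_1$, the associated wreath product actions of $A_0\wr\Gamma$ and $A_1\wr\Gamma$ are orbit equivalent.
\end{thm}

The proof of Theorem \ref{thm:A} is complete at the end of \S\ref{sec:ME} and does not use \S\ref{sec:cofinite}. We do not revisit the separate results of \cite{TDW} on changing $\Gamma$ and on rigidity.

\section{Preliminaries}

For functions $f,f'$ with the same domain, $f\aeq f'$ means that they agree outside a finite set. We take $\N=\{0,1,2,\dots\}$.

\subsection{Orbit equivalence and measure equivalence}\label{sec:OE}
Equivalence relations are countable, Borel and p.m.p., restrictions carry the normalized measure, and isomorphisms are taken modulo null sets. To discard a null set is to remove its saturation. A relation is \textbf{aperiodic} if its classes are infinite, and \textbf{hyperfinite} if it is an increasing union of Borel relations with finite classes. We use the following basic facts (see \cite{KM}).
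\begin{itemize}
\item Recurrence: the infinite classes that meet a given Borel set in a nonempty finite set cover a null set.
\item The orbit relation of a single p.m.p.\ transformation is hyperfinite off a null set.
\item A relation with no singleton class contains the graph of a fixed point free Borel bijection. (Cut the classes into finite sets of size at least $2$, and cycle each.)
\item In an ergodic relation, two sets of equal measure are matched by a measure preserving bijection whose graph lies in the relation.
\end{itemize}
We also use two standard theorems. All ergodic aperiodic hyperfinite relations are isomorphic \cite{Dye}. Measure equivalent groups have free ergodic p.m.p.\ actions whose orbit relations become isomorphic after restriction to suitable sets of positive measure \cite{Furman}.

To prove that two groups are orbit equivalent we may ignore ergodicity, since we can pass to an ergodic component of the common orbit relation. Orbit equivalence of groups is transitive. Indeed, let $G_1,G_2$ act freely with the same orbits on $X$, and $G_2,G_3$ on $X'$. The diagonal $G_2$-orbits in $X\times X'$ project bijectively onto orbits in either factor, so the actions of $G_1$ and $G_3$ lift to free p.m.p.\ actions with these orbits.

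For $q\ge2$, let $K=\{0,\dots,q-1\}$ carry the uniform measure. Let $\I_q$ be the relation on $K$ with a single class, and let $\OO_q$ be the relation $\aeq$ on $K^\N$. Then $\I_q\times\OO_q\cong\OO_q$. Off a countable set, $\OO_q$ is the orbit relation of the odometer, a free ergodic action of $\Z$.

\subsection{Wreath product actions}\label{sec:wreath}
A p.m.p.\ action of $B$ on $(Z,\eta)$ gives the \textbf{wreath product action} of $B\wr\Gamma$ on $(Z^\Gamma,\eta^\Gamma)$. Here $\bigoplus_\Gamma B$ acts coordinatewise, and $(\gamma.f)(\delta)=f(\gamma^{-1}\delta)$.

Suppose that $B$ acts freely, with orbit relation $\E$, and that $\Gamma$ has a free p.m.p.\ action on $(X,\mu)$ with orbit relation $\R$. Let $B\wr\Gamma$ act on $X$ through $\Gamma$. The diagonal action on $X\times Z^\Gamma$ is free, and we call its orbit relation $\E\wr\R$. View $(x,f)$ as a pair $(x,\omega)$, where $\omega\colon[x]_\R\to Z$ is given by $\omega(\delta^{-1}x)=f(\delta)$. Then $\Gamma$ moves $x$ and leaves $\omega$ unchanged. So $(x,\omega)$ and $(x',\omega')$ are equivalent exactly when
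\[
x\mathrel{\R}x',\qquad \omega\aeq\omega',\qquad \omega(u)\mathrel{\E}\omega'(u)\ \text{ for all }u\in[x]_\R .
\]
Given $x$, the values of $\omega$ are independent with law $\eta$. Up to isomorphism, $\E\wr\R$ therefore depends only on $\R$ and the isomorphism type of $\E$.

\subsection{Lists}
Let $W$ be an infinite set covered by finite linearly ordered subsets $W_0,W_1,\dots$. The associated \textbf{list} is the enumeration $w_0,w_1,\dots$ of $W$ obtained by writing out $W_0$ in order, then the elements of $W_1$ not yet written, and so on.

\begin{lemma}\label{lem:list}
If $(W_n)$ and $(W'_n)$ are two such covers of $W$, and $W_n=W'_n$ as ordered sets for all large $n$, then $w_j=w'_j$ for all large $j$.
\end{lemma}

\begin{proof}
Suppose the covers agree for $n\ge n_0$. Choose $m\ge n_0$ so large that both $\bigcup_{n\le m}W_n$ and $\bigcup_{n\le m}W'_n$ contain $\bigcup_{n<n_0}(W_n\cup W'_n)$. These two unions are then equal. After stage $m$, both procedures have written the same finite set, and they continue identically.
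\end{proof}

\section{Measurable splittings}\label{sec:splittings}

Let $\R_0,\R_1$ be subrelations of a relation $\R$ on $(X,\mu)$. Form the graph that has a vertex of color $i$ for each $\R_i$-class, and in which each $x\in X$ is an edge joining $[x]_{\R_0}$ to $[x]_{\R_1}$. We have a \textbf{splitting} $\R=\R_0*\R_1$ when the edges in each $\R$-class form a tree, the \textbf{Bass--Serre tree} of the class.

The splitting is \textbf{inessential} if there are Borel sets $U_0,U_1$ with $\R|_{U_i}=\R_i|_{U_i}$ whose $\R$-saturations partition a conull set. Otherwise it is \textbf{essential}. A group admits an \textbf{essential measurable splitting} if the orbit relation of one of its free p.m.p.\ actions has an essential splitting \cite{AG,TDW}. Such a group is infinite, since for a finite group we could take $U_0$ to be a Borel transversal and $U_1=\emptyset$. (In \cite{TDW} the $\R_i$ may have smaller domains. By recurrence, adding singleton classes does not affect essentiality.)

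Consider a tree whose vertices are properly colored $0$ and $1$. Deleting an edge $y$ leaves two components. We call their edge sets the \textbf{sides} of $y$, and write $H_i(y)$ for the side at the endpoint of color $i$.

\begin{lemma}\label{lem:line}
Let $Y$ be a set of edges of such a tree. For $i=0,1$, let $a_i$ be a fixed point free permutation of $Y$ such that $y$ and $a_iy$ always share their endpoint of color $i$. Then all orbits of $t=a_1a_0$ are infinite. For every edge $x$, the set
\[
\Sigma_x=\{y\in Y: x\in H_0(y)\setminus H_0(ty)\}
\]
meets each $t$-orbit exactly once, and $\Sigma_x\triangle\Sigma_{x'}$ is finite for all edges $x,x'$.
\end{lemma}

\begin{proof}
In the sequence $\dots,y,\,a_0y,\,ty,\,a_0ty,\,t^2y,\dots$, consecutive edges are distinct and share an endpoint, alternately of color $0$ and $1$. So the sequence is a bi-infinite geodesic, and $H_0(t^ky)$ is the side of $t^ky$ that faces forward. These sides decrease with $k\in\Z$, have empty intersection, and cover the tree. Hence $t^ky\in\Sigma_x$ for exactly one $k$.

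If $y\in\Sigma_x\triangle\Sigma_{x'}$, then $H_0(y)$ or $H_0(ty)$ contains exactly one of $x,x'$. So $y$ or $ty$ lies on the finite geodesic whose first and last edges are $x$ and $x'$.
\end{proof}

For the rest of this section, $\R$ is the orbit relation of a free p.m.p.\ action of $\Gamma$ on $(X,\mu)$, and $\R=\R_0*\R_1$ is an essential splitting. Fix an enumeration $\gamma_0=e,\gamma_1,\dots$ of $\Gamma$ and a Borel linear order on $X$. Our constructions involve only counting and choosing least elements within orbits, so they are Borel.

\begin{lemma}\label{lem:transversal}
After replacing $X$ by an invariant subset of positive measure, there are a Borel set $Y$ meeting every $\R$-class, an aperiodic hyperfinite relation $\s\subseteq\R|_Y$ on $Y$, and a Borel family of sets $\Sigma_x\subseteq[x]_\R\cap Y$, $x\in X$, such that
\begin{enumerate}
\item $\Sigma_x$ meets each $\s$-class contained in $[x]_\R$ exactly once;
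\item $\Sigma_x\triangle\Sigma_{x'}$ is finite whenever $x\mathrel{\R}x'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D\subseteq X$ be the set of edges with two infinite sides.

\emph{Case 1: $\mu(D)>0$.} Restrict to the saturation of $D$, and put $Y=D$. Suppose that $[y]_{\R_i}\cap D=\{y\}$. For any other $u\in[y]_{\R_i}$, the side $H_i(u)\supseteq H_{1-i}(y)$ is infinite, so $H_{1-i}(u)$ is finite. The infinite set $H_i(y)$ is the union of the finite sets $\{u\}\cup H_{1-i}(u)$, so $[y]_{\R_i}$ is infinite. By recurrence such $y$ form a null set, which we discard. Now $\R_i|_Y$ has no singleton class, and so contains the graph of a fixed point free Borel bijection $a_i$ of $Y$. Let $\s$ be the orbit relation of $a_1a_0$, which is hyperfinite after discarding a null set, and apply Lemma \ref{lem:line} in each tree.

\emph{Case 2: $\mu(D)=0$.} Discard $D$. An edge lying between two vertices of infinite degree would belong to $D$, so each tree has at most one such vertex. Thus, if $U_i$ is the union of the infinite $\R_i$-classes, then $\R|_{U_i}=\R_i|_{U_i}$, and $U_0,U_1$ have disjoint saturations. Since the splitting is essential, the complement of these saturations has positive measure. Restrict to it. Every tree is now infinite and locally finite.

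Two sides in a tree are nested, are disjoint, or together cover the tree. So finite sides are nested or disjoint. Declare $x\mathrel{\s_n}x'$ if $x=x'$ or if some side with at most $n$ edges contains both. The $\s_n$ are then increasing equivalence relations with finite classes. Any finite subtree is adjacent to finitely many other edges, and one of these has an infinite side facing away from the subtree. The other side of that edge is finite and contains the subtree. Hence $\R=\bigcup_n\s_n$, and we take $Y=X$, $\s=\R$ and $\Sigma_x=\{x\}$.
\end{proof}

\begin{prop}\label{prop:hotel}
After replacing $X$ by an invariant subset of positive measure, there is a Borel family of bijections $\beta_x\colon[x]_\R\times\N\to[x]_\R$ such that $\beta_x\aeq\beta_{x'}$ whenever $x\mathrel{\R}x'$.
\end{prop}

\begin{proof}
Take $Y$, $\s$ and $\Sigma_x$ from Lemma \ref{lem:transversal}, and write $\s$ as an increasing union of Borel relations $\s_n$ with finite classes. For $u\in X$, let $r(u)$ be the first of $\gamma_0u,\gamma_1u,\dots$ that lies in $Y$. For $z\in Y$, put
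\[
V(z)=r^{-1}([z]_\s),\qquad
V_n(z)=\{u\in V(z):\gamma_ju\in[z]_{\s_n}\text{ for some }j\le n\}.
\]
The finite sets $V_n(z)$ increase to the infinite set $V(z)$. List $V(z)$ using the sets $V_n(z)$, and list $V(z)\times\N$ using the sets $V_n(z)\times\{0,\dots,n\}$, with the order of $X$ and the lexicographic order respectively. Matching the two lists term by term gives a bijection
\[
\alpha_z\colon V(z)\times\N\to V(z).
\]
If $z\mathrel{\s}z'$, then $V(z)=V(z')$ and $V_n(z)=V_n(z')$ for all large $n$. So $\alpha_z\aeq\alpha_{z'}$ by Lemma \ref{lem:list}.

The sets $V(z)$, $z\in\Sigma_x$, partition $[x]_\R$. Let $\beta_x$ be the union of the maps $\alpha_z$, $z\in\Sigma_x$. If $x\mathrel{\R}x'$, then $\beta_x$ and $\beta_{x'}$ use the same $z$ on all but finitely many pieces of the partition. On each remaining piece they differ in finitely many places.
\end{proof}

\section{Measure equivalence and wreath products}\label{sec:ME}

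Let $\Gamma$ admit an essential measurable splitting, and fix $\R$ and $(\beta_x)$ as in Proposition \ref{prop:hotel}.

\begin{thm}\label{thm:absorb}
For every nontrivial countable group $B$, the groups $B\wr\Gamma$ and $(B\times\Z)\wr\Gamma$ are orbit equivalent.
\end{thm}

\begin{proof}
Let $\E$ be the orbit relation of a free ergodic p.m.p.\ action of $B$. Put $q=|B|$ if $B$ is finite, and $q=2$ otherwise. Cut the space into $q$ sets of equal measure and match them within $\E$. This gives $\E\cong\E'\times\I_q$, where $\E'$ is the restriction of $\E$ to one of the sets, say $Z'$. It follows that $\E'\times\OO_q\cong\E\times\OO_q$ is the orbit relation of a free p.m.p.\ action of $B\times\Z$. By \S\ref{sec:wreath}, it suffices to show that
\[
(\E'\times\I_q)\wr\R\;\cong\;(\E'\times\OO_q)\wr\R .
\]

A point on the left is a triple $(x,\omega,d)$ with $\omega\colon[x]_\R\to Z'$ and $d\colon[x]_\R\to K$. A point on the right is a triple of the same kind, except that $d\colon[x]_\R\times\N\to K$. On either side, $(x,\omega,d)$ and $(x',\omega',d')$ are equivalent exactly when $(x,\omega)$ and $(x',\omega')$ are $(\E'\wr\R)$-equivalent and $d\aeq d'$. Define
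\[
\Phi(x,\omega,d)=(x,\omega,d\circ\beta_x).
\]
For fixed $(x,\omega)$, this map reindexes a family of independent uniform digits. So $\Phi$ is a measure preserving Borel bijection. If $x\mathrel{\R}x'$, then $\beta_x\aeq\beta_{x'}$, and hence $d\aeq d'$ if and only if $d\circ\beta_x\aeq d'\circ\beta_{x'}$. Thus $\Phi$ is the required isomorphism.
\end{proof}

\begin{thm}\label{thm:main}
If $B$ and $C$ are nontrivial countable groups and $B\times\Z$ is measure equivalent to $C\times\Z$, then $B\wr\Gamma$ and $C\wr\Gamma$ are orbit equivalent.
\end{thm}

\begin{proof}
Choose orbit relations $\E$ and $\F$ of free ergodic p.m.p.\ actions of $B\times\Z$ and $C\times\Z$, with $\E|_U\cong\F|_V$ for some sets $U,V$ of positive measure. Write $\OO=\OO_2$, and choose $W\subseteq\{0,1\}^\N$ with the same measure as $U$. Then
\[
\E\times\OO\;\cong\;\E\times(\OO|_W)\;\cong\;(\E|_U)\times\OO .
\]
The first isomorphism is Dye's theorem. The second holds because both relations are restrictions of the ergodic relation $\E\times\OO$ to sets of the same measure. Likewise $\F\times\OO\cong(\F|_V)\times\OO$, so $\E\times\OO\cong\F\times\OO$. By \S\ref{sec:wreath}, the groups $(B\times\Z^2)\wr\Gamma$ and $(C\times\Z^2)\wr\Gamma$ are orbit equivalent. Applying Theorem \ref{thm:absorb} to $B$, $B\times\Z$, $C$ and $C\times\Z$ finishes the proof.
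\end{proof}

Measure equivalence passes to direct products, so this proves all of Theorem \ref{thm:A}.

\begin{remark}
The formulation in \cite[Theorem 7.1]{TDW} assumes that $B\times A_0$ and $C\times A_1$ are measure equivalent for some amenable groups $A_0,A_1$. This implies the hypothesis above, because $A_i\times\Z$ is measure equivalent to $\Z$ \cite{OW}.
\end{remark}

\section{Cofinite isomorphism}\label{sec:cofinite}

For Theorem \ref{thm:B} there is no auxiliary space $X$, so the bijection must be read from the digits themselves. Let $\Gamma$ act on the first coordinate of $\Gamma\times\N$, and by shifts on $K^\Gamma$ and $K^{\Gamma\times\N}$. Adapting the terminology of \cite{TDW}, call a measure preserving Borel bijection $\phi\colon K^\Gamma\to K^{\Gamma\times\N}$ a \textbf{cofinite isomorphism} if
\begin{itemize}
\item[(a)] for all $d,d'$, we have $d\aeq d'$ if and only if $\phi(d)\aeq\phi(d')$;
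\item[(b)] for almost every $d$ and all $\gamma\in\Gamma$, we have $\phi(\gamma.d)\aeq\gamma.\phi(d)$.
\end{itemize}
For almost every $d$, it follows that $d'\aeq\gamma.d$ if and only if $\phi(d')\aeq\gamma.\phi(d)$. So $\phi$ is an orbit equivalence between the wreath product actions whose lamp relations are $\I_q$ and $\OO_q$.

\subsection{The amenable setting}
We select one site from each of a sequence of F{\o}lner sets by taking the least random label, a device familiar from min-wise hashing \cite{Broder}. The selected sites are the rooms of the hotel.

\begin{lemma}\label{lem:amenable}
For every countably infinite amenable group $\Lambda$ and every $q\ge2$, there is a cofinite isomorphism $K^\Lambda\to K^{\Lambda\times\N}$.
\end{lemma}

\begin{proof}
Let $Q_n$ be finite symmetric sets that contain $e$ and increase to $\Lambda$. Choose nonempty finite sets $F_n$ such that $G_n=Q_nF_n$ satisfies $|G_n|\le(1+2^{-n})|F_n|$, and choose $m_n\geq1$ with $|G_n|^2q^{-m_n}\le2^{-n}$. Any finite subset of $\Lambda$ has a right translate avoiding any other given finite set. So, after translating each $F_n$ on the right, we can find elements $c_{n,j}$ such that all the sets $G_n$ and $G_nc_{n,j}$ ($n\in\N$, $1\le j\le m_n$) are pairwise disjoint. Put $L=\bigcup_{n,j}G_nc_{n,j}$.

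Given $d\in K^\Lambda$, label each $g\in G_n$ by the word $(d(gc_{n,j}))_{j\le m_n}$. Let $p_n(d)$ be the element of $F_n$ with the lexicographically least label, breaking ties by a fixed order. The points $p_n(d)$ are distinct, lie outside $L$, and depend only on $d|_L$. Changing finitely many digits of $d$ changes only finitely many of them.

The labels on $G_n$ are independent and uniform. They are distinct with probability at least $1-2^{-n}$, and in that event the least one is at a uniformly distributed site. Let $\lambda\in Q_n$. The label of $g\in F_n$ for $\lambda.d$ is the label of $\lambda^{-1}g\in G_n$ for $d$. So $p_n(\lambda.d)=\lambda p_n(d)$ whenever the labels are distinct and the least one is in $F_n\cap\lambda^{-1}F_n$. This fails with probability at most $3\cdot2^{-n}$. By the Borel--Cantelli lemma, almost every $d$ satisfies
\begin{equation}\label{eq:p}
p_n(\lambda.d)=\lambda p_n(d)\quad\text{for each $\lambda\in\Lambda$ and all large $n$.}
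\end{equation}

Write $p_n=p_n(d)$. Fix an order on each set $F_n^{-1}Q_n\times\{1,\dots,n\}$, and let $W_n$ be the left translate of this ordered set by $p_n$. As $W_n\supseteq Q_n\times\{1,\dots,n\}$, these sets define a list $w_0,w_1,\dots$ of $\Lambda\times\{1,2,\dots\}$. Define a bijection $\beta_d\colon\Lambda\times\N\to\Lambda$ by
\[
\beta_d(p_j,0)=p_{2j},\qquad \beta_d(w_j)=p_{2j+1},\qquad
\beta_d(g,0)=g\ \text{ for }g\notin\{p_0,p_1,\dots\}.
\]
If $p_n(d')=\lambda p_n(d)$ for all large $n$, then by Lemma \ref{lem:list} the list for $d'$ eventually agrees with $\lambda w_0,\lambda w_1,\dots$. In that case
\begin{equation}\label{eq:beta}
\beta_{d'}(\lambda v)=\lambda\beta_d(v)\quad\text{for all but finitely many }v\in\Lambda\times\N .
\end{equation}

Set $\phi(d)=d\circ\beta_d$. This map copies $d|_L$ to $L\times\{0\}$, and reindexes the other digits by a bijection that depends only on $d|_L$. It is therefore a measure preserving Borel bijection. If either $d\aeq d'$ or $\phi(d)\aeq\phi(d')$, then $d|_L\aeq d'|_L$, so $\beta_d\aeq\beta_{d'}$ by \eqref{eq:beta} with $\lambda=e$. This gives both directions of (a). Property (b) follows from \eqref{eq:p} and \eqref{eq:beta} with $d'=\lambda.d$.
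\end{proof}

\subsection{Free products}
The lifting step below is that of \cite[Theorem 3.3]{TDW}. What is new is the subgroup to which it is applied.

\begin{proof}[Proof of Theorem \ref{thm:B}]
By \cite{Dye,OW}, the orbit relation of a free ergodic p.m.p.\ action of a nontrivial amenable group is isomorphic to some $\I_q$ if the group is finite, and to every $\OO_q$ otherwise. An isomorphism of lamp relations, applied at each site, is an orbit equivalence of wreath product actions. So it suffices to find a cofinite isomorphism $K^\Gamma\to K^{\Gamma\times\N}$ for each $q\ge2$. For amenable $\Gamma$ this is Lemma \ref{lem:amenable}.

Let $\Gamma=\Gamma_0*\Gamma_1$, and choose $b_i\in\Gamma_i\setminus\{e\}$. The Bass--Serre tree has edge set $\Gamma$, with $g$ joining $g\Gamma_0$ to $g\Gamma_1$. Apply Lemma \ref{lem:line} with $Y=\Gamma$ and $a_i(g)=gb_i$. The $t$-orbits are the left cosets of the infinite cyclic group $\Lambda=\langle b_0b_1\rangle$. The construction commutes with left multiplication, so $\gamma\Sigma_e=\Sigma_\gamma$. Thus $\Sigma=\Sigma_e$ is a set of coset representatives with $\gamma\Sigma\triangle\Sigma$ finite for all $\gamma\in\Gamma$.

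Take $\phi$ for $\Lambda$ from Lemma \ref{lem:amenable}. For $s\in\Gamma$, define $\phi_s\colon K^{s\Lambda}\to K^{s\Lambda\times\N}$ by $\phi_s(d)=s.\phi(s^{-1}.d)$. By (b), if $s\Lambda=s'\Lambda$ then $\phi_s(d)\aeq\phi_{s'}(d)$ for almost every $d$. The product $\Phi_\Sigma=\prod_{s\in\Sigma}\phi_s$ is a measure preserving Borel bijection $K^\Gamma\to K^{\Gamma\times\N}$. It satisfies (a), because each factor is a bijection satisfying (a). Finally, $\gamma\Sigma$ and $\Sigma$ choose the same representative in all but finitely many cosets, so
\[
\gamma.\Phi_\Sigma(d)=\Phi_{\gamma\Sigma}(\gamma.d)\aeq\Phi_\Sigma(\gamma.d)
\]
for almost every $d$. This is (b).
\end{proof}

\begin{remark}
In \cite[Remark 3.7]{TDW} it is left open whether a subgroup with an almost invariant set of coset representatives must be a free factor of a finite index subgroup. The group $\Lambda$ above shows that it need not be. If $\Gamma_0$ and $\Gamma_1$ are infinite and simple, then $\Gamma$ has no proper subgroup of finite index and does not map onto $\Z$.
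\end{remark}

\end{document}
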